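\documentclass[prd,aps,onecolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Multistep shape invariance under an arbitrary rational change of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study shape invariant potentials which depend rationally on any number of parameters. The dependence on $x$ is arbitrary, the change of parameters is any dominant rational map, and any number of Darboux-B\"acklund steps is allowed. We prove that there are only three possibilities. The potential is finite-gap; or it is a Darboux transform of a potential which is reproduced, up to a constant, by a Darboux transformation; or an iterate of the change of parameters acts on it by translating a single parameter $t$. In the last case it has the form $P-2(\log\tau)''$, where $P$ and $\tau$ are polynomials in $t$ and $P$ has degree one or two. Scaling and other nonlinear laws therefore give no new type of spectrum in this setting. When $P$ has degree two we find all its possible leading coefficients, which are classical limits of Natanzon potentials.
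\end{abstract}

\maketitle

\section{Introduction}

Gendenshtein's shape invariance \cite{gend}, a reformulation of the factorization method of Infeld and Hull \cite{IH}, accounts for most of the solvable potentials of quantum mechanics \cite{CKS}. Its definition leaves the change of parameters $a\to\sigma(a)$ entirely free. In the classical examples $\sigma$ is a translation. It is again a translation for the rational extensions attached to exceptional orthogonal polynomials \cite{quesne,OS}, in particular for the towers which Grandati \cite{grandati} built from the isotonic oscillator by multistep Darboux-B\"acklund transformations (DBT).

Other laws have been tried. The scaling $a\to qa$ gives the self-similar potentials \cite{shabat,spir} and those of \cite{KS}. Barclay et al.\ \cite{barclay} also considered $a\to qa^{p}$, $a\to qa/(1+pa)$ and shape invariance in several steps. Apart from limiting cases, these potentials are known only as series. Bougie, Gangopadhyaya and Mallow observed that the examples known in closed form are translational, and raised the question of treating the other laws \cite{BGM,BGM2}. The existing classifications \cite{IH,CR,CR2,BGM} take $\sigma$ to be a translation from the start. They also use an ansatz, which misses the potentials of \cite{quesne,OS,grandati}.

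In this article $\sigma$ is an unknown of the problem. Some hypothesis is needed, since any potential becomes shape invariant if the position in a chain of DBT is called a parameter. We assume only that the data are rational in the parameters. Theorem \ref{main} states that, outside two explicitly described classes, an iterate of $\sigma$ must act as the translation of one parameter. It also shows that the potential then has the form found in \cite{grandati}: a polynomial part, plus the second logarithmic derivative of a polynomial in the parameter. Theorem \ref{classical} determines the classical limit when the polynomial part is quadratic.

Section \ref{sec:set} gives the definitions and the main statement. Sections \ref{sec:poles}--\ref{sec:bounded} treat in turn the poles of the potential, its growth in the parameters, and the families without growth. Section \ref{sec:proof} completes the proof and draws consequences. Sections \ref{sec:ex} and \ref{sec:cl} are devoted to examples and to the classical limit.

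Several ideas have known origins. The local analysis of poles follows the theory of trivial monodromy \cite{DG}. Bounding the poles of the KdV densities is a standard route to finite-gap potentials (compare \cite{GW}), and Section \ref{sec:bounded} uses in elementary form the rank two bundles of \cite{KN}. Eq.~(\ref{ode}) is a multistep analogue of the Euler equation of \cite{BGM}.

\section{Darboux-B\"acklund transformations and shape invariance}\label{sec:set}

\subsection{Intertwiners}

Let $K$ be the field of meromorphic functions on a domain of the $x$ plane. For a field $\Omega\supset\C$, let $K_\Omega$ be the field of fractions of $K\otimes_\C\Omega$. The derivation $\partial=d/dx$, also written with a prime, acts trivially on $\Omega$, which is the field of constants of $K_\Omega$. Each element of $K_\Omega$ has a smallest field of definition in $\Omega$. An automorphism of $\Omega$ fixes the element exactly when it fixes that field pointwise.

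Put $H_V=-\partial^2+V$. A DBT of energy $\varepsilon\in\Omega$ is given by a solution $w\in K_\Omega$ of the Riccati equation:
\begin{equation}
w^2-w'=V-\varepsilon,\qquad V\longmapsto V+2w'. \label{dbt}
\end{equation}
It is undone by $-w$. An \emph{intertwiner} from $V$ to $\widetilde V$ is a monic differential operator $L$ with $LH_V=H_{\widetilde V}L$. If one exists, we call $\widetilde V$ a Darboux transform of $V$. The formal adjoint $\pm L^\dagger$ is an intertwiner in the opposite direction. We call $V$ \emph{finite-gap} if $H_V$ commutes with an operator of odd order. This property includes the multisoliton potentials and their degenerations, and it is preserved by Darboux transforms. It is equivalent to the existence of a nonzero polynomial $g$ in $E$ satisfying the stationary KdV equation
\begin{equation}
g'''=4(V-E)g'+2V'g. \label{kdv}
\end{equation}

On the solutions of $H_V\psi=E\psi$ an intertwiner acts as $L\psi=g_1\psi+g_2\psi'$, where $g_1,g_2$ are polynomials in $E$. Its matrix satisfies
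\begin{equation}
M=\begin{pmatrix}g_1&g_2\\ g_1'+(V-E)g_2&g_1+g_2'\end{pmatrix},\qquad
M'=B_{\widetilde V}M-MB_V,\qquad B_V=\begin{pmatrix}0&1\\V-E&0\end{pmatrix}. \label{matrix}
\end{equation}
The determinant of $M$ is a monic element of $\Omega[E]$. We write $M^\sharp$ for the adjugate. We say that $L$ is \emph{reduced} if $M$ vanishes for no value of $E$. The roots of $\det M$ are then the \emph{factorization energies} of $L$. The next facts are classical (see \cite{AI}).

\begin{lemma}\label{fact}
Let $\Omega$ be algebraically closed. Every intertwiner is $L_0f(H_V)$, with $f$ a polynomial and $L_0$ reduced. The operator $L_0$ is the product of the operators $\partial+w_i$ of a chain of DBT, whose energies are its factorization energies. If $V$ is not finite-gap, all intertwiners from $V$ to $\widetilde V$ have proportional matrices, so that $L_0$ is unique.
\end{lemma}

\begin{proof}
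If $M(\varepsilon)=0$, then $H_V-\varepsilon$ is a right factor of $L$. If $M(\varepsilon)\neq0$ and $\det M(\varepsilon)=0$, then $g_2(\varepsilon)\ne0$ and $w=g_1(\varepsilon)/g_2(\varepsilon)$ solves (\ref{dbt}). In this case $L$ annihilates $\exp(-\int w)$, so $\partial+w$ is a right factor. We conclude by induction on the order. Finally, for two intertwiners, $L_1^\dagger L_2$ commutes with $H_V$. If $V$ is not finite-gap, it is a polynomial in $H_V$.
\end{proof}

\subsection{Statement of the main result}

Let $a=(a_1,\dots,a_r)$ and $F=\C(a)$. Let $\sigma$ be a dominant rational map of $\C^r$, acting on functions by substitution. A potential $V\in K_F$ is a rational function of the parameters whose coefficients are arbitrary functions of $x$. We call it \emph{shape invariant} if there are $R\in F$ and an intertwiner $L$ with coefficients in $K_F$ such that
\begin{equation}
L\,H_V=H_{\sigma V+R}\,L. \label{si}
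\end{equation}
When $L=\partial+w$, this is Gendenshtein's condition. Intertwiners of higher order cover shape invariance in several steps. Iterating (\ref{si}) shows that $V$ is also shape invariant under every power of $\sigma$.

Let $F_0\subset F$ be the field of functions fixed by some power of $\sigma$. It is finitely generated, so some power $\sigma^N$ fixes it pointwise. It is algebraically closed in $F$, because $\sigma^N$ permutes the roots in $F$ of any polynomial over $F_0$. Let $C$ be its algebraic closure. The elements of $C$ play the role of coupling constants.

\begin{theorem}\label{main}
Let $V$ be shape invariant. After adding to $V$ a function of the parameters, one of the following holds.
\begin{itemize}
\item[(F)] $V$ is finite-gap.
\item[(C)] The remainder $R$ for $\sigma^N$ is a constant $\delta\in C$. There is a potential $U\in K_C$ such that $U+\delta$ is a Darboux transform of $U$, and $V$ is obtained from $U$ by DBT with energies in $C$.
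\item[(T)] The remainder for $\sigma^N$ vanishes. There is $t\in F$ with $\sigma^Nt=t+1$ such that
\begin{equation}
V=P(x,t)-2\,\partial^2\log\tau(x,t),\qquad P,\tau\in K_C[t]. \label{form}
\end{equation}
The degree of $P$ in $t$ is $1$ or $2$, and its leading coefficient depends on $x$.
\end{itemize}
\end{theorem}

Class (C) is the cyclic one. For $\delta\ne0$, $U$ has a ladder operator, as in the periodic dressing chains of Veselov and Shabat \cite{VS}. For $\delta=0$ and $V$ not finite-gap, the transformation merely returns to $U$ and leaves it again.

Until the end of the proof we replace $\sigma$ by $\sigma^N$. We put $\Omega=\overline F$ and $\mathsf F=FC\cong F\otimes_{F_0}C$. The map $\sigma$ extends $C$-linearly to $\mathsf F$, and the only periodic elements of $\mathsf F$ are those of $C$.

\section{Poles of a shape invariant potential}\label{sec:poles}

The ring $\mathcal R=K_{F_0}\otimes_{F_0}F$ is a localization of $K[a]$, so it is factorial. Its height one primes are generated by irreducible polynomials $q\in K[a]$, and they describe the poles in $a$ which move with $x$. Normalize one coefficient of $q$ to be $1$. Then $q'\neq0$, since $q$ is not a unit of $\mathcal R$, and that coefficient shows that $q$ does not divide $q'$.

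\begin{lemma}\label{poles}
At each height one prime of $\mathcal R$, the potential $\sigma^nV$ is regular for all large $n$. Moreover $V=P-2\partial^2\log\tau$ with $P\in\mathcal R$ and $\tau\in K[a]$.
\end{lemma}

\begin{proof}
The ring $\mathcal R$ is free of finite rank over $\sigma\mathcal R$, so $\mathfrak p\mapsto\sigma^{-1}\mathfrak p$ acts on the height one primes. If $V$ is regular at $\sigma^{-n}\mathfrak p$, then $\sigma^nV$ is regular at $\mathfrak p$. Since $V$ has finitely many poles, the first assertion follows if no prime is periodic.

Suppose $\sigma^n\mathfrak p\subset\mathfrak p$. Choose a finite dimensional $F_0$-subspace $S\subset K_{F_0}$ such that the $F$-space $\mathfrak p\cap(S\otimes F)$ is nonzero. The map $\sigma^n$ sends this space into itself, and therefore fixes its reduced echelon basis. This basis has coefficients in $F_0$. Thus $\mathfrak p$ contains a nonzero element of $K_{F_0}$, which is absurd.

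Fix $q$. By Lemma \ref{fact}, $V$ is obtained from a potential regular at $q$ by DBT defined over a finite extension of $F$. This extension is unramified at $q$. Assume that some potential of the chain has the form
\begin{equation}
-l(l+1)\,\partial^2\log q+\text{regular},\qquad l\in\mathbb Z. \label{local}
\end{equation}
By (\ref{dbt}), $w$ has at most a simple pole, so $w=nq'/q+\text{regular}$ with $n(n+1)=l(l+1)$. Hence $n$ is an integer, and the next potential has the form (\ref{local}) with $l=n-1$. By induction $V$ has the form (\ref{local}). We take $\tau=\prod q^{l(l+1)/2}$.
\end{proof}

\section{Growth in the parameters}\label{sec:growth}

Let $\nu$ run over the real valuations of $\Omega$ which are trivial on $C$, and put $\deg_\nu=-\nu$. Extend $\deg_\nu$ to $K_\Omega$ by the Gauss rule: $\deg_\nu\sum k_if_i=\max\deg_\nu f_i$ when $f_i\in\Omega$ and the $k_i\in K_C$ are linearly independent over $C$. Then $\deg_\nu g'\le\deg_\nu g$. In particular, logarithmic derivatives have degree at most $0$.

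\begin{lemma}\label{half}
Let $d=\max(0,\deg_\nu V')$. Every DBT of $V$ satisfies $\deg_\nu w'\le d/2$, and the transformed potential has the same $d$. If $d>0$, there are at most two DBT of a given energy.
\end{lemma}

\begin{proof}
We have $V'=2ww'-w''$. If $\deg_\nu w'>0$, then $\deg_\nu w\ge\deg_\nu w'>0$. The term $2ww'$ dominates, so $\deg_\nu V'\ge2\deg_\nu w'$. This gives the first two assertions. Two distinct solutions of (\ref{dbt}) satisfy $w_1+w_2=\partial\log(w_1-w_2)$, which has degree at most $0$. With three solutions, $w_1$ itself would have degree at most $0$, and then $d=0$.
\end{proof}

Write $P=f_0+\sum_{i=1}^sk_if_i$, where $f_i\in\mathsf F$ and $1,k_1,\dots,k_s\in K_C$ are linearly independent over $C$. We subtract $f_0$ from $V$, which changes only $R$. Then
\[
d_\nu:=\max(0,\deg_\nu V')=\max(0,\deg_\nu f_1,\dots,\deg_\nu f_s).
\]
The difference $\sigma V+R-V$ is a sum of terms $2w_i'$. By Lemma \ref{half},
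\begin{equation}
\deg_\nu(\sigma f_i-f_i)\le d_\nu/2,\qquad \deg_\nu R\le d_\nu/2. \label{key}
\end{equation}
It follows that $d_{\nu\circ\sigma}=d_\nu$, and that the first inequality also holds for all $\sigma^n$. Consider the spaces
\[
A_m=\{f\in\mathsf F:\ \deg_\nu f\le m\,d_\nu\ \text{for all }\nu\},\qquad A=\bigcup_{m\geq0}A_m .
\]
They are stable under $\sigma$. Each $A_m$ is finite dimensional over $C$, since it lies in a Riemann-Roch space of a normal projective model of $\mathsf F$. The ring $A$ contains $R$ and the $f_i$.

\begin{proposition}\label{transl}
Either $A=C$, or $A=C[t]$ with $t\in F$ and $\sigma t=t+1$. In the second case $P$ has degree $1$ or $2$ in $t$, and $C(t)$ is algebraically closed in $\mathsf F$.
\end{proposition}

\begin{proof}
We first show that all eigenvectors of $\sigma$ in $A$ lie in $C$. Suppose $\sigma f=\lambda f$ with $f\in A\setminus C$. By projective Noether normalization, there are algebraically independent linear combinations $y_1,\dots,y_n$ of the $f_i$ such that each $f_i$ satisfies a monic equation whose $j$-th coefficient is a polynomial in $y$ of degree at most $j$. Hence $d_\nu=\max(0,\deg_\nu y_1,\dots,\deg_\nu y_n)$. By the valuative criterion, $f$ is integral over $C[y]$.

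The minimal polynomial $Q(y,T)$ of $f$ has a nonconstant coefficient. So the total degree on $C(y)$ has an extension $\deg_\nu$ with $\deg_\nu f>0$. For this valuation $d_\nu=1$, and by (\ref{key}) each $\sigma^jy_i$ has the same leading term $\bar y_i$ as $y_i$. Take leading terms in $Q(\sigma^jy,\lambda^jf)=0$. We find that a nonzero polynomial, independent of $j$, vanishes at $\lambda^j\bar f$ for every $j$. Thus $\lambda$ is a root of unity and $f$ is periodic, a contradiction.

Consequently $\sigma-1$ is locally nilpotent on $A$, with kernel $C$. If $A\ne C$, some $t\in A$ satisfies $\sigma t=t+1$. Induction on the order of nilpotence then gives $A=C[t]$. Expanding $t$ in a basis of $C$ over $F_0$ which contains $1$ shows that $t\in F+C$, so we may take $t\in F$.

Let $D\ge1$ be the largest degree of the $f_i$ in $t$, so that $d_\nu=D\max(0,\deg_\nu t)$. Eq.~(\ref{key}) gives $D-1\le D/2$, that is, $D\le2$. Finally, every element of $\mathsf F$ which is integral over $C[t]$ lies in $A=C[t]$.
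\end{proof}

\section{Families without growth}\label{sec:bounded}

It remains to understand the parameters which enter $\tau$ but not $P$. In this section $C_1$ is algebraically closed, $F_1$ is a finitely generated extension of $C_1$, and $K_1=K_{C_1}$. By a pole we mean a pole at a height one prime of the regular ring $K_1\otimes_{C_1}F_1$. We call $g\in K_{F_1}$ \emph{bounded} if $\deg_\nu g\le0$ for all $\nu$ trivial on $C_1$.

Bounded elements without poles belong to $K_1$. Bounded elements whose poles lie in a given finite set and have a given maximal order form a finite dimensional $K_1$-space. Indeed, after multiplication by a common denominator, their coefficients lie in a Riemann-Roch space of $F_1$.

\begin{proposition}\label{bounded}
Let $V\in K_{F_1}$ be bounded. Suppose there is an intertwiner over $K_{F_1}$ from $V$ to a potential $\widetilde V$ which has no pole in common with $V$. Then $V$ is finite-gap, or $V$ is obtained from some $U\in K_1$ by DBT with energies in $C_1$.
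\end{proposition}

\begin{proof}
\emph{A Lie algebra attached to $V$.} Let $M$ be the matrix of the intertwiner. Let $\mathcal E$ be the set of traceless matrices $Y$, polynomial in $E$ with coefficients in $K_{F_1}$, such that:
\begin{itemize}
\item[(i)] the coefficients are bounded and have poles only where $V$ does;
\item[(ii)] $MYM^\sharp$ is regular at the poles of $V$.
\end{itemize}
Since $\det M$ is monic in $F_1[E]$ and $(\det M)^2Y=M^\sharp(MYM^\sharp)M$, the poles of $Y$ have uniformly bounded order. The coefficients of $Y$ therefore lie in a fixed finite dimensional $K_1$-space $Z$. Condition (ii) is then a finite linear system over $K_1[E]$, and $\mathcal E$ is a free $K_1[E]$-module of finite rank.

This module is closed under commutators and, by (\ref{matrix}), under $\nabla=\partial-\ad B_V$. For $Y_1,Y_2\in\mathcal E$, the coefficients of $\tr Y_1Y_2$ are bounded and have no poles, so $\tr Y_1Y_2\in K_1[E]$. Put $\mathfrak g=\mathcal E\otimes K_1(E)$.

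Set $E=-k^2$ and $\Bbbk=K_1((1/k))$. By linearity, $\mathfrak g\otimes\Bbbk$ consists of all traceless Laurent series in $1/k$ with coefficients in $Z$ which satisfy (ii). Let $\chi(k)=k+O(1/k)$ be the formal solution of $\chi'+\chi^2=V+k^2$. Let $J$ be the matrix with eigenvectors $(1,\chi(\pm k))^T$ and eigenvalues $\pm1$. Its coefficients are differential polynomials in $V$, and $\nabla J=0$. Moreover $MJM^\sharp=(\det M)\widetilde J$, where $\widetilde J$ is the same matrix for $\widetilde V$. So $J$ satisfies (i) and (ii), and $J\in\mathfrak g\otimes\Bbbk$.

Decompose $\mathfrak g\otimes\Bbbk$ under $\ad J$, whose eigenvalues are $0$ and $\pm2$. Over $K_{F_1}((1/k))$ each eigenspace in $sl_2$ is a line, and opposite lines are paired by the trace. On $\mathfrak g\otimes\Bbbk$ this pairing takes values in $\Bbbk$. The substitution $k\to-k$ changes $J$ into $-J$, so it exchanges the eigenvalues $2$ and $-2$. It follows that there are two possibilities. Either $\dim\mathfrak g=1$, or $\dim\mathfrak g=3$ and a basis of $\mathfrak g$ is a basis of $sl_2(K_{F_1}(E))$.

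\emph{Dimension one.} A generator of $\mathcal E$ has the form $Y=cJ$ with $c\in\Bbbk$, and $\nabla Y=(c'/c)Y$. Thus $c'/c\in K_1[E]$. Since $c'/c=O(1)$ as $k\to\infty$, it equals $c_0'/c_0$, where $c_0$ is the leading coefficient of $c$. Then $\nabla(Y/c_0)=0$. The upper right entry of $Y/c_0$ is a nonzero solution of (\ref{kdv}), so $V$ is finite-gap.

\emph{Dimension three.} Take a basis $Y_1,Y_2,Y_3$ of $\mathcal E$. Choose a $C_1$-point $\zeta$ of a model of $F_1$ at which $V$ and the $Y_i$ are defined and the $Y_i$ stay independent. Put $U=V(\zeta)\in K_1$. The structure constants of $\mathfrak g$ and the matrix of $\nabla$ lie in $K_1(E)$. Hence $Y_i(\zeta)\mapsto Y_i$ extends to an automorphism of $sl_2(K_{F_1}(E))$ which carries $\partial-\ad B_U$ to $\nabla$.

This automorphism is $\Ad G$, where $G$ may be taken polynomial in $E$ with coprime entries. Compatibility with $\nabla$ means that
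\[
G'-B_VG+GB_U=\lambda G,\qquad 2\lambda=(\det G)'/\det G .
\]
By coprimality $\lambda$ is a polynomial in $E$. It is bounded at $E=\infty$, so it does not depend on $E$. Let $\varphi$ be the leading coefficient of the differential operator defined by the first row of $G$. An operator which intertwines two Schr\"odinger operators has a constant leading coefficient, so $\varphi'=\lambda\varphi$. Hence $G/\varphi$ is the matrix of a reduced intertwiner from $U$ to $V$.

Its factorization energies are poles of $\Ad G$. The denominators of $\Ad G$ lie in $K_1[E]$, so these energies are algebraic over $K_1$. Being constants, they lie in $C_1$. Lemma \ref{fact} completes the proof.
\end{proof}

\section{Proof of the main theorem and consequences}\label{sec:proof}

\subsection{Proof of Theorem \ref{main}}

Assume that $V$ is not finite-gap. If $A=C$, put $C_1=C$. Otherwise let $C_1$ be the algebraic closure of $C(t)$ in $\Omega$. Put $F_1=FC_1$. In both cases $P\in K_1$, so $V$ is bounded. The height one primes of $K_1\otimes F_1$ lie over those of $\mathcal R$. By Lemma \ref{poles}, $V$ and $\sigma^nV$ have no common pole for large $n$. Proposition \ref{bounded} therefore applies, and $V$ is obtained from some $U\in K_1$ by DBT with energies in $C_1$.

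Suppose $A=C$. Then $R=\delta\in C$. Let $\Lambda$ be the intertwiner from $U$ to $V$. As $\sigma$ fixes $U$, the operator $\pm(\sigma\Lambda)^\dagger L\Lambda$ is an intertwiner from $U$ to $U+\delta$. This is case (C).

Suppose $A=C[t]$. Choose $\nu$ with $\deg_\nu t>0$, so that $d_\nu>0$. By Lemma \ref{half}, each Riccati equation along the chain from $U$ to $V$ has at most two solutions in $K_\Omega$. If its potential is in $K_1$, its solutions have finite orbits under $\operatorname{Aut}(\Omega/C_1)$, and so they are in $K_1$. By induction $V\in K_1$. Its field of definition thus lies in $C_1\cap\mathsf F=C(t)$.

The poles of $V$ in $t$ which move with $x$ have the form (\ref{local}). There is no pole at a point of $C$, because $\deg_\nu V\le d_\nu$ for all $\nu$. This gives (\ref{form}), with the degree and the leading coefficient of $P$ unchanged. Finally $R\in C[t]$, and by (\ref{key}) its degree is less than that of $P$. We remove it by adding to $V$ a polynomial $\rho(t)$ with $\rho(t+1)-\rho(t)=R$. This is case (T). \qed

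\subsection{Energy levels}

From here on $\sigma$ denotes the original map again.

\begin{corollary}\label{spectrum}
Let $V$ be shape invariant, not finite-gap, and normalized as in Theorem \ref{main}. Consider the chain obtained by iterating the reduced intertwiner for $\sigma^N$. In case (T), the factorization energies of its $n$-th link, $n\geq0$, are the roots of $\Pi(E,t+n)$ for a fixed $\Pi\in C(t)[E]$. In case (C), they are $e_i+n\delta$ for finitely many $e_i\in C$.
\end{corollary}

\begin{proof}
In case (T), the reduced intertwiner is unique, so it is defined over $C(t)$. We take $\Pi=\det M$. In case (C), the reduced intertwiner from $U$ to $U+\delta$ is defined over $C$ for the same reason. Composing it with $\Lambda^\dagger$ and $\sigma^N\Lambda$ gives an intertwiner from $V$ to $\sigma^NV+\delta$ whose determinant has all its roots in $C$. The reduced one has its factorization energies among these roots.
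\end{proof}

When the chain deletes successive ground states, its factorization energies are the energy levels. These levels are thus given by algebraic functions of the quantum number on each of finitely many arithmetic progressions. The spectra $E_n=c_0+c_1q^n$ of the self-similar potentials are excluded.

\subsection{One step and one parameter}

\begin{corollary}\label{scaling}
Let $L$ have order one and $r=1$. Suppose that $\sigma$ has infinite order and is not conjugate to a translation by a M\"obius map. Then $V$ is finite-gap or is a harmonic oscillator potential.
\end{corollary}

This applies to all the scaling and nonlinear laws of \cite{KS,barclay} which are rational, except those which are periodic or are translations in another coordinate.

\begin{proof}
The field $F_0$ is algebraically closed in $\C(a)$ and different from it, so $F_0=\C$ and we may take $N=1$. In case (T), Proposition \ref{transl} would give $\C(t)=\C(a)$, making $\sigma$ a translation. So we may assume case (C), with $V$ not finite-gap. Then $\delta\neq0$, since otherwise $(\sigma\Lambda)^\dagger L\Lambda$ would have odd order and commute with $H_U$.

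Let $a,b$ be independent variables. Let $S$ be the set of factorization energies of the reduced intertwiner from $V(a)$ to $V(b)$. Passing through $U$ shows that $S\subset\C$. Since $\sigma a$ and $\sigma b$ are again independent, the corresponding set for $V(\sigma a)+\delta$ and $V(\sigma b)+\delta$ is $S+\delta$.

By uniqueness, these two intertwiners are related through $L(a)$ and $L(b)$, whose matrices are singular only at $\varepsilon(a)$ and $\varepsilon(b)$. So $S$ and $S+\delta$ agree outside $\{\varepsilon(a),\varepsilon(b)\}$. This set contains at most one complex number. As $S$ and $S+\delta$ have the same size, they are equal, and hence empty. Thus $V$ does not depend on $a$. Then $2w'=\delta$, and $V$ is a quadratic polynomial in $x$.
\end{proof}

\section{Examples}\label{sec:ex}

Classes (F) and (C) cannot be omitted, since they occur for every $\sigma\neq\mathrm{id}$ in one variable. The potential $V=2/(x-a)^2$ is shape invariant in one step, with
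\[
w=\frac1{a-\sigma a}+\frac1{x-a}-\frac1{x-\sigma a}.
\]
If $\psi_1,\psi_2$ are independent eigenfunctions of any $H_U$ at the same energy, then $U-2\partial^2\log(\psi_1+a\psi_2)$ is shape invariant in two steps.

The multistep extensions of \cite{grandati} belong to class (T). There $t=a$, the polynomial part $P$ is an isotonic potential, and $\tau$ is a determinant of Laguerre polynomials.

Class (T) also contains Natanzon potentials \cite{natanzon}, which in general are not shape invariant in one step \cite{CGK}. Two-step systems have been constructed in \cite{RT}, and we make no claim of novelty for the following ones. Let $\phi(z)=-1/z$ or $\phi(z)=-\coth z$, so that $\phi_z=\phi^2-\epsilon$ with $\epsilon=0$ or $1$. For any $b$ and $\kappa$, the operator $\partial_z+t\phi+b/t$ maps the solutions of
\[
y_{zz}=\left[t(t-1)\phi_z+2b\phi+\kappa^2\right]y
\]
to those of the same equation with $t+1$. Take $2b=2b_0-E$ and $\kappa^2=\kappa_0^2-\beta E$. Put $h=\beta+\phi$, $dx=h^{1/2}dz$ and $\psi=h^{1/4}y$. The equation becomes $H_V\psi=E\psi$, with
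\begin{equation}
V=\frac{t(t-1)\phi_z+2b_0\phi+\kappa_0^2}{\beta+\phi}+\frac{(h^{1/4})''}{h^{1/4}},\qquad
L=-H_V+2b_0+2t\,h^{1/4}(\partial_z+t\phi)h^{-1/4}. \label{nat}
\end{equation}
Here $L$ is a second order intertwiner from $V(t)$ to $V(t+1)$. Its two factorization energies are the roots of $b^2=t^2\kappa^2-\epsilon t^4$. So the algebraic functions in Corollary \ref{spectrum} need not be rational. For large $t$ these energies are $e_jt^2+o(t^2)$, where
\begin{equation}
e_1+e_2=-4\beta,\qquad e_1e_2=4\epsilon. \label{e12}
\end{equation}

\section{Classical limit of the translational potentials}\label{sec:cl}

We now give complex values to the coupling constants and consider case (T) with $P$ of degree two.

\begin{theorem}\label{classical}
Let $V\in K(t)$ satisfy $V=t^2p(x)+O(t)$, with $p$ nonconstant. Suppose there is an intertwiner over $K(t)$ from $V(t)$ to $V(t+1)$. After an affine change of $x$, the function $p$ is a constant multiple of one of
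\begin{equation}
\frac1{x^2},\qquad \frac1{\sinh^2x}-\frac{c^2}{\cosh^2x}\quad(c\in\mathbb Q),\qquad \frac{\phi_z}{\beta+\phi}, \label{list}
\end{equation}
where the last function is that of (\ref{nat}). All these functions occur.
\end{theorem}

\subsection{Differential equation for $p$}

Take the intertwiner $L$ reduced and factor it by Lemma \ref{fact}. Expand everything in Puiseux series at $t=\infty$. By Lemma \ref{half}, all the intermediate potentials are $t^2p+O(t)$. If a step has an energy $\varepsilon_i$ of degree greater than $2$, then $\deg w_i>1$, and so $w_i'=o(t)$. Otherwise $\varepsilon_i=et^2+o(t^2)$ and $w_i=tu_i+o(t)$, with $u_i=\pm\sqrt{p-e}$. The coefficient of $t$ in $V(t+1)-V(t)=2\sum w_i'$ gives
\begin{equation}
p=\sum_{j=1}^mn_j\left(\sqrt{p-e_j}\right)',\qquad\text{that is,}\qquad
dx=\Phi\,\frac{dp}{2p},\quad \Phi=\sum_{j=1}^m\frac{n_j}{\sqrt{p-e_j}} . \label{ode}
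\end{equation}
The $e_j$ are distinct, and the nonzero integers $n_j$ count the steps with their signs. We have $m\ge1$ because $p\neq0$.

Write $V=\sum_{j\ge-2}v_jt^{-j}$. For $j\ge-1$, the coefficient of $t^{-j-1}$ in the same identity gives
\[
(\Phi v_j)'+jv_j=\text{a differential polynomial in the } u_i^{\pm1}\text{ and the earlier }v\text{'s}.
\]
The homogeneous equation has the solution $p^{-j/2}/\Phi$. So all the coefficients of the expansions of $V$ and $L$ are obtained from algebraic functions of $p$ by ring operations, derivations and integrations.

\subsection{Absence of branch points}

Let $\mathcal C$ be the compact Riemann surface of the $m$ square roots in (\ref{ode}). It is connected and has $2^m$ sheets.

\begin{lemma}\label{branch}
The form $dx$ has no zero at a point of $\mathcal C$ where $p$ is finite.
\end{lemma}

\begin{proof}
Suppose $dx$ vanishes at such a point. Place it at $x=0$ and let $p_*$ be the value of $p$ there. Then $p_*$ is none of the $e_j$, and $p$ is branched as a function of $x$. By the previous subsection, for a suitable integer $\mu$, the coefficients of $V$ and $L$ continue to elements of $\mathcal K(t)$, where $\mathcal K$ is the field of fractions of $\C\{x^{1/\mu}\}[\log x]$. Let $\theta$ multiply $x^{1/\mu}$ by $e^{2\pi i/\mu}$ and fix $\log x$. It commutes with $\partial$, and $\theta p\ne p$. We shall prove $\theta V=V$, which is a contradiction.

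Put $g=g_2$, $\alpha=g_1+g'/2$, $D=V(t+1)-V(t)$ and $\Sigma=V+D/2$. Eq.~(\ref{matrix}) becomes
\begin{equation}
2\alpha'=Dg,\qquad g'''-4(\Sigma-E)g'-2\Sigma'g=-2D\alpha. \label{sys}
\end{equation}
For $0\le\gamma\le1$, define a weight $\wt_\gamma$ by giving the weights $1,2,-\gamma,0$ to $t,E,x,\log x$. The weight of a given element is continuous in $\gamma$. The derivation $\partial$ raises weights by at most $\gamma$. Taking a difference in $t$ lowers them by at least $1$.

\emph{Step 1: small $\gamma$.} Let $y^2=t^2p-E$. Multiply the symbols of the factors $\partial+w_i$. At $\gamma=0$, the leading term of $\alpha+gy$ is found to be $\prod(y+tu_i)$ times a monomial in $t$. Call its weight $\kappa$. At $x=0$ the multiset of the $u_i$ is not symmetric under a change of sign, because $n_1\neq0$ and $p_*\ne e_1$. So the product is neither even nor odd in $y$. The leading terms of $\alpha$ and $g$ therefore have finite nonzero limits $\alpha_*$ and $g_*$ at $x=0$. Consequently, for small $\gamma>0$,
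\begin{equation}
\wt_\gamma(V-t^2p_*)<2,\qquad\wt_\gamma(\alpha-\alpha_*)<\kappa,\qquad\wt_\gamma(g-g_*)<\kappa-1. \label{cont}
\end{equation}

\emph{Step 2: (\ref{cont}) holds for all $0<\gamma<1$.} It is an open condition. Suppose it holds up to, but not including, some $\gamma<1$. At this $\gamma$ the weak inequalities hold, so $\wt_\gamma D\le1$. Eq.~(\ref{sys}) gives $\wt_\gamma\alpha'\le\kappa<\kappa+\gamma$. Hence the part of $\alpha$ of weight $\kappa$ does not depend on $x$. Such a leading part persists for nearby values of $\gamma$, so it equals $\alpha_*$.

Similarly, $((\Sigma-E)g^2)'=D\alpha g+gg'''/2$ has weight less than $2\kappa+\gamma$. Let $\bar V$ and $\bar g$ be the parts of $V$ and $g$ of weights $2$ and $\kappa-1$. The same argument gives
\[
(\bar V-E)\bar g^2=(t^2p_*-E)g_*^2 .
\]
Comparing the roots in $E$ of odd multiplicity, we get $\bar V=t^2p_*$ and $\bar g=\pm g_*$. By persistence the sign is $+$. Thus (\ref{cont}) holds at $\gamma$ as well.

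\emph{Step 3: $\gamma=1$.} By continuity $\wt_1V\le2$, $\wt_1\alpha\le\kappa$ and $\wt_1g=\kappa-1$. We set $t=1$ in homogeneous parts, which become polynomials in $E$ over $\C(x^{1/\mu},\log x)$. By (\ref{sys}), the part $\bar\alpha$ of weight $\kappa$ is independent of $x$, and $(\bar V,\bar g)$ solves (\ref{kdv}) with $\bar g\neq0$.

For a given degree $n$ of $\bar g$ in $E$, Eq.~(\ref{kdv}) expresses the coefficients of $\bar g$ as differential polynomials in $\bar V$ and some integration constants. What remains is an equation of order $2n+1$ for $\bar V$, solved for the highest derivative. We use the following theorem \cite[Theorem 6.10]{SW}: every finite-gap potential extends to a meromorphic function on $\C$. It shows that $\bar V$ and $\bar g$ are single valued. Differentiating with respect to the initial data and the constants, it also shows that all solutions of the linearized equation are single valued. A single valued element of $\C(x^{1/\mu},\log x)$ is rational, and so is fixed by $\theta$. In particular $\theta$ fixes $\bar V$, $\bar\alpha$ and $\bar g$.

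Suppose that $\theta V\neq V$. Let $\eta>0$ be the largest number such that $\theta V-V$, $\theta\alpha-\alpha$ and $\theta g-g$ have weights at most $2-\eta$, $\kappa-\eta$ and $\kappa-1-\eta$. Denote their parts of these weights by $\dot V,\dot\alpha,\dot g$. They are not all zero, and each has zero average under the powers of $\theta$.

By (\ref{sys}), $\dot\alpha$ is independent of $x$, hence zero, and $(\dot V,\dot g)$ solves the linearization of (\ref{kdv}). If $\dot g$ were nonzero of degree at least $n$ in $E$, its top coefficient would be constant, hence zero. So $(\dot V,\dot g)$ solves the linearized equation with $n$ fixed. It is therefore single valued, fixed by $\theta$, and zero. This contradiction proves the lemma.
\end{proof}

\subsection{Counting zeros and poles}

The function $\Phi$ has $m2^{m-1}$ poles on $\mathcal C$, all simple and lying over the $e_j$. By Lemma \ref{branch}, its zeros lie over $p=0$ or $p=\infty$. Let $Z_0$ and $Z_\infty$ be their numbers, with multiplicity.

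The zeros over $p=0$ are simple, and there are none if some $e_j$ vanishes. They correspond to the choices of signs with $\sum\pm n_j/\sqrt{-e_j}=0$. Hence $Z_0\le2^{m-1}$.

There are $2^{m-1}$ points over $p=\infty$, one for each choice of signs up to a global sign. The order of $\Phi$ at such a point is $1+2s$, where $s$ is the first exponent with $\sum\pm n_je_j^{\,s}\neq0$. By the Vandermonde determinant $s\le m-1$, and for $1\leq s_0\leq m-1$ at most $2^{m-1-s_0}$ points have $s\ge s_0$. Thus $Z_\infty\le3\cdot2^{m-1}-2$. The equality $m2^{m-1}=Z_0+Z_\infty$ now forces $m\le3$.

A signed sum of three nonzero numbers vanishes for at most one choice of signs up to a global sign. For $m=3$ this gives $Z_0\le2$ and $Z_\infty\le8$, while $\Phi$ has $12$ poles. So $m\le2$. Eq.~(\ref{ode}) determines $p$ up to a translation of $x$, and the signs of the $n_j$ are irrelevant since $\mathcal C$ is connected. Three cases remain.
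\begin{itemize}
\item If $m=1$, integration gives a multiple of $1/x^2$ or of $1/\sinh^2\lambda x$.
\item If $m=2$ and $|n_1|\ne|n_2|$, then $Z_\infty=2$, so $Z_0=2$. After rescaling $x$ we have $e_j=-n_j^2$. The solution of (\ref{ode}) is $p=l_1^2/\sinh^2(x/2)-l_2^2/\cosh^2(x/2)$, where $n_1=l_1+l_2$ and $n_2=l_1-l_2$.
\item If $m=2$ and $|n_1|=|n_2|$, rescaling $x$ and $p$ reduces to $|n_j|=1$ and to the values (\ref{e12}) for some $\beta$ and $\epsilon$. The potential (\ref{nat}) has these data, so $p=\phi_z/(\beta+\phi)$.
\end{itemize}

Conversely, the first function in (\ref{list}) comes from the isotonic oscillator and the last from (\ref{nat}). The second comes from the P\"oschl-Teller potential, by composing its one-step shifts $(l_1,l_2)\to(l_1+1,l_2\pm1)$ and their inverses. This proves Theorem \ref{classical}. \qed

\section{Conclusion}

For potentials which are rational in their parameters, the freedom in Gendenshtein's definition is only apparent. Whatever the number of parameters, the number of steps and the rational change of parameters, a shape invariant potential is finite-gap, cyclic up to a Darboux transformation, or translational in a single parameter. In the last case it has the form (\ref{form}), of which the extensions of \cite{grandati} are the model. If its polynomial part is quadratic, its classical limit is that of a Natanzon potential.

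We have not classified the lower order terms in class (T), nor the leading coefficient when $P$ has degree one. That case contains more than the Morse potential. For instance, applying $\partial_z+z-E/2$ to $y_{zz}=(z^2-Ez+t)y$ shows that Stillinger's potential \cite{still}
\[
V=z+\frac tz-\frac5{36x^2},\qquad z=(3x/2)^{2/3},
\]
is shape invariant in two steps under $t\to t+2$. We expect, but have not proved, that every potential of class (T) is a Darboux transform of one whose Schr\"odinger equation reduces to a hypergeometric or confluent equation.

\begin{thebibliography}{99}
\bibitem{gend} L. E. Gendenshtein, JETP Lett. \textbf{38}, 356 (1983).
\bibitem{IH} L. Infeld and T. E. Hull, Rev. Mod. Phys. \textbf{23}, 21 (1951).
\bibitem{CKS} F. Cooper, A. Khare and U. Sukhatme, Phys. Rep. \textbf{251}, 267 (1995).
\bibitem{quesne} C. Quesne, J. Phys. A \textbf{41}, 392001 (2008).
\bibitem{OS} S. Odake and R. Sasaki, Phys. Lett. B \textbf{702}, 164 (2011).
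\bibitem{grandati} Y. Grandati, \emph{Multistep DBT and regular rational extensions of the isotonic oscillator}, arXiv:1108.4503.
\bibitem{shabat} A. Shabat, Inverse Problems \textbf{8}, 303 (1992).
\bibitem{spir} V. Spiridonov, Phys. Rev. Lett. \textbf{69}, 398 (1992).
\bibitem{KS} A. Khare and U. Sukhatme, J. Phys. A \textbf{26}, L901 (1993).
\bibitem{barclay} D. T. Barclay, R. Dutt, A. Gangopadhyaya, A. Khare, A. Pagnamenta and U. Sukhatme, Phys. Rev. A \textbf{48}, 2786 (1993), hep-ph/9304313.
\bibitem{BGM} J. Bougie, A. Gangopadhyaya and J. V. Mallow, Phys. Rev. Lett. \textbf{105}, 210402 (2010), arXiv:1008.2035.
\bibitem{BGM2} J. Bougie, A. Gangopadhyaya and J. V. Mallow, \emph{Method for generating additive shape invariant potentials from an Euler equation}, arXiv:1103.1169.
\bibitem{CR} J. F. Cari\~nena and A. Ramos, \emph{Riccati equation, factorization method and shape invariance}, math-ph/9910020.
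\bibitem{CR2} J. F. Cari\~nena and A. Ramos, \emph{Shape invariant potentials depending on $n$ parameters transformed by translation}, hep-th/0003266.
\bibitem{DG} J. J. Duistermaat and F. A. Gr\"unbaum, Commun. Math. Phys. \textbf{103}, 177 (1986).
\bibitem{GW} F. Gesztesy and R. Weikard, Acta Math. \textbf{176}, 73 (1996).
\bibitem{KN} I. M. Krichever and S. P. Novikov, Russian Math. Surveys \textbf{35}(6), 53 (1980).
\bibitem{AI} A. A. Andrianov and M. V. Ioffe, J. Phys. A \textbf{45}, 503001 (2012).
\bibitem{VS} A. P. Veselov and A. B. Shabat, Funct. Anal. Appl. \textbf{27}, 81 (1993).
\bibitem{natanzon} G. A. Natanzon, Theor. Math. Phys. \textbf{38}, 146 (1979).
\bibitem{CGK} F. Cooper, J. N. Ginocchio and A. Khare, Phys. Rev. D \textbf{36}, 2458 (1987).
\bibitem{RT} B. Roy and T. Tanaka, \emph{Two-step shape invariance in the framework of $\mathcal N$-fold supersymmetry}, arXiv preprint.
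\bibitem{SW} G. Segal and G. Wilson, Publ. Math. IH\'ES \textbf{61}, 5 (1985).
\bibitem{still} F. H. Stillinger, J. Math. Phys. \textbf{20}, 1891 (1979).
\end{thebibliography}

\end{document}
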